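\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\xx}{\mathbf x}
\newcommand{\rH}{\mathrm H}
\newcommand{\rj}{\mathrm j}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Hilbert functions of \MakeLowercase{$\mathbf j$}-transforms by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goto, Hong and Vasconcelos determined the Hilbert function of the
$\mathbf j$-transform of a module relative to an amenable partial system of
parameters that is a $d$-sequence. We prove their theorem directly from the
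definitions. One short exact sequence shows that each monomial in the parameters
contributes a length depending only on its last variable, and the formula follows
by counting monomials. We also recover the generation of the
$\mathbf j$-transform in degree zero and its description by Koszul homology.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a finite module over a Noetherian local ring $(R,\m)$, and let $I$ be
the ideal generated by a partial system of parameters $\xx=x_1,\ldots,x_r$ of $M$.
The \emph{$\mathbf j$-transform} and the \emph{$\mathbf j$-function} of $M$
relative to $I$ are
\[
\rH_I(M)=\bigoplus_{n\ge0}\rH^0_\m(I^nM/I^{n+1}M),\qquad
\psi^M_I(n)=\sum_{s=0}^n h^0(I^sM/I^{s+1}M),
\]
where $h^0(-)=\lambda(\rH^0_\m(-))$ and $\lambda$ is length. The construction goes
back to Achilles and Manaresi \cite{AM}. The \emph{$\mathbf j$-coefficients} are
defined by writing
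$\psi^M_I(n)=\sum_{i=0}^r(-1)^i\rj_i(\xx;M)\binom{n+r-i}{r-i}$ for large $n$.

Our subject is the main result of Goto, Hong and Vasconcelos \cite{GHV}, which
computes $\psi^M_I$ when $\xx$ is an amenable $d$-sequence relative to $M$. Put
$w_i=h^0(M/(x_1,\ldots,x_i)M)$ and $w_{-1}=0$. Their formula
\cite[Theorem 4.7 and Lemma 4.6]{GHV} reads
\begin{equation}\label{main}
\psi^M_I(n)=\sum_{i=0}^r(w_i-w_{i-1})\binom{n+i}{i}\qquad\text{for all } n\ge0 .
\end{equation}
For a full system of parameters it is due to Trung \cite[Theorem 4.1]{T}. The
related function $h^0(R/I^{n+1})$ was later studied, under stronger hypotheses on
$\xx$, by Cuong, Nam and Quy \cite{CNQ}.

There are two routes to the Hilbert function in \cite{GHV}. The one leading to
\eqref{main} starts from Huneke's equality $x_1M\cap I^nM=x_1I^{n-1}M$. A double
induction then shows that $\rH_I(M)$ is generated in degree zero. This yields a
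four-term exact sequence linking the $\mathbf j$-transforms of $M$ and $M/x_1M$,
and a further induction on $r$ solves the resulting recursion. The other route
gives the Hilbert series in terms of Koszul homology, and rests on the acyclicity
theorem of Herzog, Simis and Vasconcelos for approximation complexes \cite{HSV}.

Our proof of \eqref{main} uses none of these steps. We build $I^nM$ by adjoining
the submodules $yM$ one at a time, as $y$ runs through the monomials of degree $n$
in $\xx$ in dictionary order. If $N\subseteq N'=N+yM$ is one step and $x_i$ is the
last variable of $y$, there is an exact sequence
\[
0\to \rH^0_\m\bigl(M/(x_1,\ldots,x_{i-1})M\bigr)\to N/IN\oplus M/IM\to N'/IN'\to0 .
\]
Its first term has finite length, so $h^0$ is additive on it. Thus $y$ contributes
exactly $w_r-w_{i-1}$, and \eqref{main} is the sum of these contributions.

Filtering powers of an ideal by monomials is an old idea, used by Huneke
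\cite{Hu1} and Raghavan \cite{Ra} for generalizations of $d$-sequences.
Lemma~\ref{basic}\,(1) is a standard property of $d$-sequences (\cite{Hu2},
\cite{T}), and Lemma~\ref{basic}\,(2) is also used in \cite{GHV}. For $M=R$, the
colon formula of Lemma~\ref{colon} is in substance the description by Herzog,
Trung and Ulrich \cite{HTU} of the initial ideal of the equations of the Rees
algebra. All three are proved below. What we add is the exact sequence above,
which lets one compute $h^0$ along the filtration even though $h^0$ is not
additive in general.

Section 2 contains the two lemmas, and Section 3 completes the proof of
\eqref{main} (Theorem~\ref{jfunction}). Generation in degree zero comes out as a
corollary. Section 4 is not needed for that proof. There we convert \eqref{main}
into the Koszul form of the Hilbert series, and we include a proof of the exact
complex \cite[Theorem 3.2]{GHV} that does not quote \cite{HSV}.

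\section{Amenable $d$-sequences and their monomials}

We keep $R$, $M$ and $I=(\xx)$ as above. All that is used of $\xx$ being a partial
system of parameters is that its elements lie in $\m$. We set
\[
I_i=(x_1,\ldots,x_i)\quad(0\le i\le r),\qquad
U_i=I_{i-1}M:_Mx_i\quad(1\le i\le r).
\]

\begin{Definition}
The sequence $\xx$ is a \emph{$d$-sequence} relative to $M$ if
$I_{i-1}M:_Mx_ix_j=I_{i-1}M:_Mx_j$ whenever $1\le i\le j\le r$. It is
\emph{amenable} if the Koszul homology module $\rH_1(\xx;M)$ has finite length.
\end{Definition}

From now on $\xx$ is an amenable $d$-sequence relative to $M$.

\begin{Lemma}\label{basic}
Let $1\le i\le r$. Then
\begin{enumerate}
\item[{\rm(1)}] $U_i\cap IM=I_{i-1}M$.
\item[{\rm(2)}] $U_i/I_{i-1}M=\rH^0_\m(M/I_{i-1}M)$, a module of length $w_{i-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $u\in U_i\cap I_jM$ with $j\ge i$, and write $u=v+x_jm$ with
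$v\in I_{j-1}M$. Since $x_ix_ju\in I_{i-1}M$, we have $x_ju\in I_{i-1}M$. Hence
$x_j^2m\in I_{j-1}M$, so $x_jm\in I_{j-1}M$ and $u\in I_{j-1}M$. Applying this for
$j=r,\ldots,i$ gives one inclusion, and the other is clear.

(2) Send a Koszul $1$-cycle of the form $(m_1,\ldots,m_i,0,\ldots,0)$ to the class
of $m_i$ in $U_i/I_{i-1}M$. This map is onto by the definition of $U_i$. By (1) it
vanishes on those cycles that are boundaries, because their coordinates lie in
$IM$. So $U_i/I_{i-1}M$ is a subquotient of $\rH_1(\xx;M)$ and has finite length.
Conversely, an element of $\rH^0_\m(M/I_{i-1}M)$ is killed by a power of $x_i$,
and therefore by $x_i$.
\end{proof}

By a \emph{monomial} of degree $n$ we mean a word $y=x_{i_1}\cdots x_{i_n}$ with
$i_1\le\cdots\le i_n$. Different words count as different monomials, even if they
have the same value in $R$. We call $i_1$ the \emph{first index} and $\ell(y)=i_n$
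the \emph{last index} of $y$, and we put $\ell(1)=0$. List the monomials of degree
$n$ in dictionary order, $x_1^n,\ x_1^{n-1}x_2,\ \ldots,\ x_r^n$, and let $N_y$ be
the sum of the modules $zM$ over all $z$ that precede $y$ in this list.

\begin{Lemma}\label{colon}
Let $y$ be a monomial of positive degree with last index $i$. Then
\[
N_y:_My=U_i\qquad\text{and}\qquad yI_{i-1}M\subseteq IN_y .
\]
\end{Lemma}

\begin{proof}
Write $y=y'x_i$. For $k<i$ the monomial obtained by sorting $y'x_k$ precedes $y$,
so $y'I_{i-1}M\subseteq N_y$. This gives both $yU_i\subseteq N_y$ and
$yI_{i-1}M\subseteq x_iN_y$.

Let $j$ be the first index of $y$. It is now enough to show, by induction on the
degree of $y$, that
\[
ym\in N_y+I_{j-1}M\quad\Longrightarrow\quad m\in U_i .
\]
In degree one $j=i$ and $N_y=I_{i-1}M$, so this is the definition of $U_i$. In
higher degree write $y=x_jz$. A monomial preceding $y$ either has first index less
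than $j$, or is $x_j$ followed by a monomial preceding $z$. Thus
$N_y\subseteq I_{j-1}M+x_jN_z$, and there is $v\in N_z$ with
$x_j(zm-v)\in I_{j-1}M$. As $z$ has positive degree,
\[
zm-v\in U_j\cap IM=I_{j-1}M .
\]
So $zm\in N_z+I_{j-1}M$. The first index of $z$ is at least $j$ and its last index
is $i$, whence $m\in U_i$ by induction.
\end{proof}

\section{Local cohomology: The $\mathbf j$-function}

In this section we prove \eqref{main}. The only property of $\rH^0_\m$ that we
need is the following. If $0\to A\to B\to C\to0$ is an exact sequence of finite
modules and $A$ has finite length, then
\begin{equation}\label{add}
0\to A\to\rH^0_\m(B)\to\rH^0_\m(C)\to0
\end{equation}
is exact. Indeed, if a power of $\m$ multiplies $b\in B$ into $A$, then a higher
power kills $b$.

\begin{Proposition}\label{step}
Let $y$ be a monomial of positive degree with last index $i$. Put $N=N_y$ and
$N'=N+yM$. Then there is an exact sequence
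\[
0\to U_i/I_{i-1}M\to N/IN\oplus M/IM\to N'/IN'\to0 .
\]
Consequently $h^0(N'/IN')=h^0(N/IN)+w_r-w_{i-1}$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{colon}, the kernel of the surjection $N\oplus M\to N'$,
$(v,m)\mapsto v+ym$, consists of the pairs $(-yu,u)$ with $u\in U_i$. Reducing
modulo $I$, we get an exact sequence
\[
U_i\to N/IN\oplus M/IM\to N'/IN'\to0 .
\]
An element $u\in U_i$ maps to zero exactly when $u\in IM$ and $yu\in IN$. The
first condition means $u\in I_{i-1}M$ by Lemma~\ref{basic}\,(1), and it implies
the second by Lemma~\ref{colon}. So the kernel is $I_{i-1}M$. The equality of
lengths follows from Lemma~\ref{basic}\,(2) and \eqref{add}.
\end{proof}

\begin{Theorem}[{\cite[Theorem 4.7]{GHV}}]\label{jfunction}
Let $\xx=x_1,\ldots,x_r$, $r\ge0$, be an amenable $d$-sequence relative to $M$.
Set $k_r=h^0(M)$ and $k_{r-i}=h^0(M/(U_i+x_iM))$ for $1\le i\le r$. Then
$k_{r-i}=w_i-w_{i-1}$ for $0\le i\le r$, and
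\[
\psi^M_I(n)=\sum_{i=0}^rk_{r-i}\binom{n+i}{i}\qquad\text{for all } n\ge0 .
\]
In particular $(-1)^i\rj_i(\xx;M)=k_i\ge0$ for $0\le i\le r$.
\end{Theorem}

\begin{proof}
We have $k_r=w_0$ by definition. For $i\ge1$, the equality $k_{r-i}=w_i-w_{i-1}$
comes from applying \eqref{add} to the sequence
\[
0\to U_i/I_{i-1}M\to M/I_iM\to M/(U_i+x_iM)\to0,
\]
which is exact and has first term of length $w_{i-1}$, by Lemma~\ref{basic}.

As $y$ runs through the monomials of degree $s\ge1$, the steps
$N_y\subseteq N_y+yM$ form a chain from $0$ to $I^sM$. Adding the equalities of
Proposition~\ref{step} along this chain gives
\begin{equation}\label{count}
h^0(I^sM/I^{s+1}M)=\sum_{\deg y=s}\bigl(w_r-w_{\ell(y)-1}\bigr)
=\sum_{\deg y=s}\ \sum_{i=\ell(y)}^rk_{r-i}.
\end{equation}
This also holds for $s=0$, when each member equals $w_r$. Now sum over $s\le n$.
The term $k_{r-i}$ occurs once for each monomial of degree at most $n$ in
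$x_1,\ldots,x_i$, and there are $\binom{n+i}{i}$ of them.
\end{proof}

\begin{Corollary}[{\cite[Theorem 2.9]{GHV}}]
The $\gr_I(R)$-module $\rH_I(M)$ is generated in degree zero.
\end{Corollary}

\begin{proof}
By Proposition~\ref{step} and \eqref{add}, $\rH^0_\m(N'/IN')$ is the sum of the
image of $\rH^0_\m(N/IN)$ and $y\cdot\rH^0_\m(M/IM)$. Going up the chain, we find
$\rH^0_\m(I^sM/I^{s+1}M)=\sum_{\deg y=s}y\cdot\rH^0_\m(M/IM)$.
\end{proof}

\begin{Example}
Let $R=k[[X,Y,Z]]$ with $k$ a field, $M=\m$ and $\xx=X,Y$. This is an amenable
$d$-sequence, and $(w_0,w_1,w_2)=(0,1,2)$. In \eqref{count} the monomial $X^s$
contributes $2$, and each of the other $s$ monomials contributes $1$. The total
$s+2$ agrees with the direct computation
$\rH^0_\m(I^s\m/I^{s+1}\m)=I^{s+1}/I^{s+1}\m$.
\end{Example}

\section{Koszul homology: The Hilbert series and the exact complex}

We turn to the Koszul form of the theorem. For an $R$-module $N$ let
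$K_p(N)=\bigwedge^pR^r\otimes N$. Let $e_1,\ldots,e_r$ be the standard basis of
$R^r$ and $\iota_1,\ldots,\iota_r$ the contractions by the dual basis, so that the
Koszul differential is $\partial=\sum x_i\iota_i$. We use the two usual long exact
sequences of Koszul homology, for adjoining an element and for a short exact
sequence of modules, and the acyclicity of the Koszul complex of a regular
sequence \cite[Section 1.6]{BH}. Consider the condition
\begin{equation}\tag{C}
(I_{i-1}N:_Nx_i)\cap IN=I_{i-1}N\qquad\text{for } 1\le i\le r .
\end{equation}
It holds for $N=M$ by Lemma~\ref{basic}\,(1). The next lemma collects two known
properties of $d$-sequences (compare \cite{HSV} and \cite{Hu2}).

\begin{Lemma}\label{cycles}
Suppose that $N$ satisfies {\rm(C)}.
\begin{enumerate}
\item[{\rm(1)}] For $p\ge1$ and $0\le k\le r$, every Koszul $p$-cycle of
$x_1,\ldots,x_k$ on $N$ with coefficients in $IN$ is a boundary.
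\item[{\rm(2)}] $IN$ satisfies {\rm(C)}.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We use induction on $k$, the case $k=0$ being trivial. Write the cycle as
$z=a+e_k\wedge b$, with $a$ and $b$ in the Koszul complex $K'$ of
$x_1,\ldots,x_{k-1}$ on $N$. Then $\partial b=0$ and $x_kb=-\partial a$. We have
$b=\partial c$ for some $c\in K'$, by induction if $p>1$ and by (C) if $p=1$. Now
$z+\partial(e_k\wedge c)=a+x_kc$ is a cycle of $K'$ with coefficients in $IN$,
hence a boundary by induction.

(2) Let $u\in I^2N$ with $x_iu\in I_{i-1}IN$. Then $u\in I_{i-1}N$ by (C). Suppose
that $u\in I_jIN$ with $j\ge i$, and write $u=v+x_jm$ with $v\in I_{j-1}IN$ and
$m\in IN$. Then $x_jm\in I_{j-1}N$, so $m\in I_{j-1}N$ by (C), and
$u\in I_{j-1}IN$. Applying this for $j=r,\ldots,i$ gives $u\in I_{i-1}IN$.
\end{proof}

\begin{Theorem}[{\cite[Corollary 3.4\,(1), Theorem 4.4]{GHV}}]\label{series}
Put $h_0=w_r$ and $h_p=\lambda(\rH_p(\xx;M))$ for $p\ge1$. Then
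$h_p=\sum_{i=1}^r\binom{r-i}{p-1}w_{i-1}$ for $p\ge1$, and the Hilbert series of
$\rH_I(M)$ is
\[
\frac{\sum_{p=0}^r(-1)^ph_pt^p}{(1-t)^r}.
\]
Hence $\rj_i(\xx;M)=\sum_{p=i}^r(-1)^p\binom pih_p$.
\end{Theorem}

\begin{proof}
Write $\rH_p(k)=\rH_p(x_1,\ldots,x_k;M)$. By Lemma~\ref{cycles}\,(1), $x_k$ kills
$\rH_p(k-1)$ for $p\ge1$. So we have exact sequences
\begin{gather*}
0\to\rH_1(k-1)\to\rH_1(k)\to U_k/I_{k-1}M\to0,\\
0\to\rH_p(k-1)\to\rH_p(k)\to\rH_{p-1}(k-1)\to0\qquad(p\ge2).
\end{gather*}
By Lemma~\ref{basic}\,(2) and induction on $k$, all these modules have finite
length, and the polynomials $P_k=\sum_{p\ge1}(-1)^p\lambda(\rH_p(k))t^p$ satisfy
$P_0=0$ and $P_k=(1-t)P_{k-1}-w_{k-1}t$. Therefore
\[
\sum_{p=0}^r(-1)^ph_pt^p=w_r-t\sum_{i=1}^rw_{i-1}(1-t)^{r-i}
=\sum_{i=0}^r(w_i-w_{i-1})(1-t)^{r-i}.
\]
The first equality gives the value of $h_p$. By Theorem~\ref{jfunction}, the last
member is $(1-t)^r$ times the Hilbert series, and it equals
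$\sum_{i=0}^r\rj_i(\xx;M)(t-1)^i$. Expanding the first member in powers of $t-1$
finishes the proof.
\end{proof}

\subsubsection*{The approximation complex}
Let $S=R[T_1,\ldots,T_r]$. The differential $\delta=\sum T_i\iota_i$ of
$K_\bullet(N)\otimes S$ anticommutes with $\partial$. It therefore makes the
graded modules $\cM_p(N)=\rH_p(\xx;N)\otimes S[-p]$ into a complex $\cM(N)$.
Substituting $x_i$ for $T_i$ defines an augmentation
$\varepsilon\colon\cM_0(N)=(N/IN)\otimes S\to\gr_I(N)$. The formulas above did not
require this complex, but its exactness also follows quickly from
Lemma~\ref{cycles}. Part (1) below is the acyclicity theorem of
\cite[Theorem 4.1]{HSV}, and we claim no novelty for the dimension shift that
proves it. Part (2) is deduced from it as in \cite[Theorem 3.2]{GHV}.

\begin{Theorem}
\begin{enumerate}
\item[{\rm(1)}] If $N$ satisfies {\rm(C)}, then
$\cM(N)\xrightarrow{\varepsilon}\gr_I(N)\to0$ is exact.
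\item[{\rm(2)}] Applying $\rH^0_\m$ when $N=M$ gives an exact complex of graded
$S$-modules
\begin{multline*}
0\to\rH_r(\xx;M)\otimes S[-r]\to\cdots\to\rH_1(\xx;M)\otimes S[-1]\\
\to\rH^0_\m(M/IM)\otimes S\to\rH_I(M)\to0 .
\end{multline*}
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) We prove exactness in degree $n$ by induction on $n$, for all $N$ at once. In
degree zero the augmented complex is the identity map of $N/IN$. Let $n\ge1$.

The maps $\rH_p(\xx;IN)\to\rH_p(\xx;N)$ vanish, trivially for $p=0$ and by
Lemma~\ref{cycles}\,(1) for $p\ge1$. The long exact sequence of
$0\to IN\to N\to N/IN\to0$ thus breaks into exact sequences
\[
0\to\rH_p(\xx;N)\to K_p(N/IN)\xrightarrow{\ \partial\ }\rH_{p-1}(\xx;IN)\to0 .
\]
Tensoring with $S_{n-p}$, we obtain
\[
0\to\cM_p(N)_n\to K_p(N/IN)\otimes S_{n-p}\to\cM_{p-1}(IN)_{n-1}\to0 .
\]
This is an exact sequence of complexes when the three terms carry the
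differentials $\delta$, $\delta$ and $-\delta$. The middle complex is the degree
$n$ part of the Koszul complex of $T_1,\ldots,T_r$ on $(N/IN)\otimes S$, so it is
exact. Hence the connecting maps are isomorphisms
\[
\rH_p(\cM(IN))_{n-1}\cong\rH_p(\cM(N))_n\qquad(p\ge0).
\]
For $p=0$ the class of $x_im\otimes f$ goes to that of $m\otimes T_if$. So this
isomorphism commutes with the augmentations to $\gr_I(IN)_{n-1}=\gr_I(N)_n$. By
Lemma~\ref{cycles}\,(2) the induction hypothesis applies to $IN$, and (1) follows.

(2) For $p\ge1$ the graded components of $\cM_p(M)$ have finite length, by
Theorem~\ref{series}. By (1) so do those of $L=\ker\varepsilon$. It remains to
apply \eqref{add} in each degree to $0\to L\to\cM_0(M)\to\gr_I(M)\to0$.
\end{proof}

\end{document}
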